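\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Potential Wadge classes and Hurewicz tests on the whole product.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\op}{{\bf\Sigma}^{0}_{1}}
\newcommand{\cl}{{\bf\Pi}^{0}_{1}}
\newcommand{\clop}{{\bf\Delta}^{0}_{1}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\G}{\mathbb{G}_0}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rap}[thm]{Reminder}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} Given Wadge classes of Borel sets $\Gamma$ and $\Lambda$, we ask how many tests are needed to recognize the sets that are not potentially $\Gamma$ among those that are potentially $\Lambda$, by reduction on the whole product. We solve this problem for all $\Gamma$ and $\Lambda$, and for every notion of reduction from products of continuous injections up to arbitrary maps respecting potential complexity. In three explicit cases, four tests suffice. In all the others, every basis has size at least continuum and no basis is an antichain. The proof rests on a description of the maps under which preimages of Borel rectangles are countable unions of Borel rectangles.}

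\setcounter{section}{-1}
\section{Introduction.}

Any Borel subset of a Polish space becomes clopen in some finer Polish topology. In a product this fails if one may only refine the topologies of the two factors. The complexity that survives is measured by the potential Wadge classes, studied by Lecomte in [L1].

That paper compares sets by means of the class $C_0$ of maps under which preimages of potentially open sets are potentially open. Every notion of reduction that respects potential Wadge classes uses only such maps, so the associated quasi-order $\leq_P$ is the most generous one available. Theorem 4.13 of [L1] is a result of Hurewicz type: a potential difference of two open sets is either potentially open, or contains a copy of equality or of the lexicographic order on $2^\omega$. Theorem 3.7 and Corollary 4.14 of [L1] show that $\leq_P$ does not match the inclusion of potential classes, and that no single $\leq_P$-test detects all the non-potentially open sets.

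Later work took two directions. If the reduction is only required on a suitable closed subset of the product, every Wadge class has a test ([L2], [L3]). On the whole product, the results concern product maps $u\times v$. For these, Lecomte [L2] found a perfect antichain of minimal non-potentially closed sets, and Lecomte and Miller [LM] proved that the non-potentially closed sets have no antichain basis. For higher Borel classes, [L4] contains negative results about single tests, one of them due to Debs, and finite bases under acyclicity assumptions.

This does not settle the problem for $\leq_P$. The examples behind these theorems of [L2] and [LM] have locally countable closure, and we shall see that \emph{one} $\leq_P$-test suffices for all such sets (Theorem \ref{onetest}).

Our main result, Theorem \ref{main}, settles it for all classes. Let $\Lambda\not\subseteq\Gamma$ be Wadge classes of Borel sets, and let $D_2$ be the class of differences of two open sets. Then $\pot(\Lambda)\setminus\pot(\Gamma)$ has a basis with at most four elements if
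$$\Gamma\subseteq\clop,\quad\mbox{or}\quad\Gamma=\op\mbox{ and }\Lambda\subseteq D_2,\quad\mbox{or}\quad\Gamma=\cl\mbox{ and }\Lambda\subseteq\check D_2.$$
\emph{In every other case, each basis has size at least continuum, and no basis is an antichain.} This holds for $\leq_P$, for products of continuous injections, and for every quasi-order in between. The bound is optimal, since there are only continuum many Borel sets up to homeomorphism of the factors. Thus the lower bound of [L2] and the theorem of [LM] extend from the closed sets to all larger Wadge classes, with the least possible $\Lambda$, and from product maps to all of $C_0$.

In Section 2 we determine the maps of $C_0$. Section 3 contains the positive results. In Section 4 we reduce the negative ones to the existence of certain numerical invariants, which we construct in Section 5.

\section{Notation and reminders.}

We follow [K] for descriptive set theory. The sets to be compared are Borel subsets of products of two Polish spaces, each given with its ambient product. If $R$ is a rectangle with Polish sides, $B|R$ is $B\cap R$ viewed as a subset of $R$. A set is \emph{locally countable} if its horizontal and vertical sections are countable. The diagonal is denoted by $\Delta$, and $\omega+1$ has its order topology.

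All Wadge classes are classes of Borel subsets of zero-dimensional Polish spaces, and $\check\Gamma$ is the dual of $\Gamma$. We put $D_0:=\{\emptyset\}$ and $D_{n+1}:=\{U\setminus E\mid U\in\op,\ E\in D_n\}$. The union of the $D_n$ is the algebra generated by the open sets. A set $A\subseteq X\times Y$ is $\pot(\Gamma)$ if it is in $\Gamma$ for the product of some finer zero-dimensional Polish topologies on $X$ and $Y$. To \emph{refine} always means to pass to such topologies.

A map $f$ \emph{reduces} $B$ to $A$ if $B=f^{-1}(A)$. We write $B\leq_PA$ if some $f\in C_0$ does so, and $B\sqsubseteq A$ if some product of two continuous injections does. A quasi-order is \emph{admissible} if it contains $\sqsubseteq$ and is contained in $\leq_P$. A \emph{basis} of a class is a subclass that has an element below each member of the class.

The following facts will often be used without mention.

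\begin{rap}\label{basic} [L1] (a) The $\pot(\op)$ sets are the countable unions of Borel rectangles, and the rectangles can be taken disjoint.

\noindent (b) Countably many finer Polish topologies have a common zero-dimensional Polish refinement, which can also make countably many given Borel maps continuous.

\noindent (c) A finer Polish topology agrees with the original one on a dense $G_\delta$ set.

\noindent (d) A map in $C_0$ is continuous after refining its domain. If $B\leq_PA$ and $A$ is $\pot(\Gamma)$, then so is $B$.\end{rap}

\begin{rap}\label{wadge} (see [W], [Lo], [CMM]) (a) Inclusion of Wadge classes is well-founded, and $\Lambda\not\subseteq\Gamma$ implies $\check\Gamma\subseteq\Lambda$.

\noindent (b) A set that is in $\Gamma$ on each piece of a countable clopen partition is in $\Gamma$. Each member of a self-dual class is obtained in this way from members of strictly smaller classes.

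\noindent (c) A non-self-dual class is some $D_n$, or some $\check D_n$, or contains every $D_n$.

\noindent (d) If $\Lambda$ is non-self-dual, there is $\Phi_\Lambda\subseteq{\cal P}(\omega)$ such that, in each zero-dimensional Polish space, $\Lambda$ consists of the sets $\{z\mid\{c\mid z\in U_c\}\in\Phi_\Lambda\}$, where $(U_c)_{c\in\omega}$ is a sequence of open sets.\end{rap}

Fix $s_n\in2^n$, for $n\in\omega$, such that every finite binary sequence is extended by some $s_n$. Put
$$\G:=\{(s_n0z,s_n1z)\mid n\in\omega,\ z\in2^\omega\},\qquad W:=\bigcup_nN_{s_n0}\times N_{s_n1}.$$
The rectangles forming $W$ are disjoint, and $W\cup\Delta$ is closed. The \emph{bipartite graph} of $E\subseteq X\times Y$ has the disjoint union of $X$ and $Y$ as vertex set and $E$ as edge set.

\begin{rap}\label{tests} (a) [L2, Theorem 9] A set $A$ is not $\pot(\cl)$ if and only if there are continuous maps $u,v$ on $2^\omega$ with $\G\subseteq(u\times v)^{-1}(A)\subseteq\neg\Delta$.

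\noindent (b) [L3, Theorem 1.8] Let $F$ be the body of a tree on $2\times2$ whose levels have acyclic bipartite graphs. Let $\Lambda$ be non-self-dual, and let $S\subseteq F$ be in $\Lambda$ relative to $F$ and not separable from $F\setminus S$ by a $\pot(\check\Lambda)$ set. If $A$ is not $\pot(\check\Lambda)$, there are continuous maps $u,v$ on $2^\omega$ with $S=F\cap(u\times v)^{-1}(A)$.

\noindent (c) ([KST, Theorem 6.6]; see [LZ, Section 1] for this directed form) If an irreflexive locally countable Borel relation on a Polish space has no countable Borel coloring, there is an injective continuous homomorphism from $\G$ into it.\end{rap}

\section{The maps of $C_0$.}

A map is in $C_0$ exactly when both its coordinates satisfy condition (i) below. Borel functions of one variable satisfy it, and so does the minimum of two reals. The theorem says that the second example is typical.

\begin{thm}\label{structure} Let $X,Y,Z$ be Polish spaces and $\varphi:X\times Y\to Z$. The following are equivalent:

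\noindent (i) The preimage under $\varphi$ of every Borel set is $\pot(\op)$.

\noindent (ii) The map $\varphi$ is continuous after refining, and $X\times Y$ has a countable partition into Borel rectangles $P\times Q$, on each of which
$$\varphi(x,y)\in\{g(x),h(y)\}$$
for some Borel maps $g:P\to Z$ and $h:Q\to Z$.\end{thm}

\pf Assume (ii), and let $E\subseteq Z$ be Borel. Inside $P\times Q$, the set $\varphi^{-1}(E)$ is the union of $g^{-1}(E)\times h^{-1}(E)$ and of the two sets
$$\{(x,y)\mid g(x)\in E,\ \varphi(x,y)\neq h(y)\},\qquad\{(x,y)\mid h(y)\in E,\ \varphi(x,y)\neq g(x)\}.$$
All three are open after refining, whence (i).

Assume (i). Applying it to a countable basis of $Z$ gives the continuity assertion. For the other one, identify $Z$ with a Borel subset of $2^\omega$, and refine so that $\varphi:X\times Y\to2^\omega$ is continuous. For $p=(p_0,p_1)$ and $q=(q_0,q_1)$ in $X\times Y$, put $p*q:=(p_0,q_1)$. Join $p$ and $q$ if at least one of $\varphi(p*q)$ and $\varphi(q*p)$ is outside $\{\varphi(p),\varphi(q)\}$. This defines an open graph.

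We claim that no Cantor set $K$ is a clique. Otherwise, shrinking $K$, we may assume that $\varphi$ is constant or injective on $K$. We may also assume that, for $p,q\in K$,
$$\varphi(p*q)\in\varphi[K]\ \Rightarrow\ \varphi(p*q)\in\{\varphi(p),\varphi(q)\}.$$
This is clear in the constant case. In the injective case, the closed set $\{(p,q,r)\in K^3\mid\varphi(p*q)=\varphi(r)\}$ is nowhere dense, and Mycielski's theorem [K, 19.1] gives a Cantor subset whose injective triples avoid it. Now $\varphi^{-1}(\varphi[K])$ contains $K$, but no rectangle contained in it has two points of $K$. This contradicts (i).

An open graph on a Polish space with no Cantor clique has its vertex set covered by countably many independent sets [F]. Let $I$ be a nonempty independent set, and let $P,Q$ be the closures of its projections. Consider
$$V:=\overline{\{(p_0,\varphi(p))\mid p\in I\}}\subseteq P\times2^\omega,\qquad V':=\overline{\{(p_1,\varphi(p))\mid p\in I\}}\subseteq Q\times2^\omega.$$
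By compactness of $2^\omega$, all the sections $V_x$ and $V'_y$ are nonempty. Their least elements $g(x)$ and $h(y)$ define Borel maps. Since $\varphi(p_0,q_1)\in\{\varphi(p),\varphi(q)\}$ for $p,q\in I$, passing to the limit gives $\varphi(x,y)\in\{g(x),h(y)\}$ on $P\times Q$. Values of $g$ or $h$ outside $Z$ can be replaced by a fixed point of $Z$. The rectangles obtained cover $X\times Y$, and it remains to make them disjoint.\fin

\begin{cor}\label{normal} Let $f\in C_0$ reduce $B\subseteq X\times Y$ to $A$. After refining, $f$ is continuous and $X\times Y$ has a countable partition into clopen rectangles $P\times Q$ with the following property. There are continuous maps $u^+,v^-$ on $P$ and $u^-,v^+$ on $Q$, and disjoint open sets $O^+,O^-\subseteq P\times Q$, such that
$$\begin{array}{l}
(i)~~~f(x,y)=(u^+(x),v^+(y))\mbox{ on }O^+,\cr
(ii)~~f(x,y)=(u^-(y),v^-(x))\mbox{ on }O^-,\cr
(iii)~(B\cap(P\times Q))\setminus(O^+\cup O^-)\mbox{ is closed.}
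\end{array}$$\end{cor}

\pf Apply the theorem to both coordinates of $f$. On each rectangle of a common partition we get $f(x,y)\in\{u^+(x),u^-(y)\}\times\{v^-(x),v^+(y)\}$. Refine so that the rectangles are clopen, all these maps are continuous, and the sets $\{x\mid(u^+(x),v^-(x))\in A\}$ and $\{y\mid(u^-(y),v^+(y))\in A\}$ are clopen. The equations $f(x,y)=(u^+(x),v^-(x))$ and $f(x,y)=(u^-(y),v^+(y))$ define two closed sets, each of which meets $B$ in a closed set. Outside them, exactly one of the formulas in (i) and (ii) holds. As both are closed conditions, each defines an open set there.\fin

The conclusion persists under further refinement of the topologies and of the partition. So it can be obtained for two reductions at once.

\begin{cor}\label{mask} If $B\subseteq2^\omega\times2^\omega$ is irreflexive, then $B\cap W\leq_PB$.\end{cor}

\pf Put $f(x,y):=(x,y)$ on $W$, and $f(x,y):=(x,x)$ elsewhere. This map reduces $B\cap W$ to $B$. It is continuous, because $W$ is open and $W\cup\Delta$ is closed. It is in $C_0$ by Theorem \ref{structure}.\fin

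\section{Results of ``Hurewicz'' type.}

We first give a version of [L1, Theorem 4.13] with no assumption on the complexity of the set. The order on $2^\omega$ is the lexicographic one.

\begin{thm}\label{four} A Borel set $A$ is not $\pot(\clop)$ if and only if one of the relations $=$, $\neq$, $\leq$, $<$ on $2^\omega$ is $\sqsubseteq$-below $A$.\end{thm}

\pf In any countable cover of $\Delta$ by rectangles, one rectangle contains a square $\{x,y\}^2$ with $x\neq y$. None of the four relations is constant on such a square, so none is $\pot(\clop)$.

Conversely, a set that is both $\pot(\op)$ and $\pot(\cl)$ is $\pot(\clop)$. Up to exchanging $0$ and $1$, our list is closed under complements. So we may assume that $A$ is not $\pot(\cl)$. Reminder \ref{tests}.(a) gives $B=(u\times v)^{-1}(A)$ with $\G\subseteq B\subseteq\neg\Delta$. It is enough to reduce one of the four relations to $B$ by a product of continuous maps. Injectivity is then automatic, as each relation has distinct rows and distinct columns.\medskip

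\noindent{\bf First case.} $B$ is meager in some $N_s^2$.\medskip

Choose $s_n\supseteq s$. The relation $\{(x,y)\mid(s_n0x,s_n1y)\in B\}$ is meager and reflexive. By Mycielski's theorem it is equality on some Cantor set.\medskip

\noindent{\bf Second case.} $B$ is non-meager in every $N_s^2$.\medskip

We build a Cantor scheme $(U_s)$ of basic clopen sets. At stage $n$, for each $s\in2^n$, choose disjoint $U_{s0},U_{s1}\subseteq U_s$ such that $B$ is comeager in $U_{s0}\times U_{s1}$. Fix a decreasing sequence $(O^s_j)_j$ of dense open subsets of this rectangle whose intersection is contained in $B$. Then shrink the sets of level $n+1$ finitely many times, so that $U_t\times U_{t'}\subseteq O^s_n$ whenever $t,t'\in2^{n+1}$, $|s|\leq n$, $t\supseteq s0$ and $t'\supseteq s1$.

The resulting embedding $\pi$ satisfies $(\pi(x),\pi(y))\in B$ for $x<y$. By Galvin's theorem [K, 19.7], there is a Cantor set on which $(\pi(y),\pi(x))\in B$ holds either for all $x<y$ or for none. Parametrizing this set increasingly gives $\neq$ or $<$.\fin

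The next theorem is false for product maps, even with countably many tests, by [L2, Theorem 5].

\begin{thm}\label{onetest} Let $A$ be a Borel subset of a locally countable $\pot(\cl)$ set. Then $A$ is not $\pot(\cl)$ if and only if $\G\leq_PA$.\end{thm}

\pf The set $\G$ is not $\pot(\cl)$, which gives one direction. For the other, refine so that $A\subseteq F$, with $F$ closed and locally countable. Give $Z:=F\setminus A$ a finer Polish topology. The relation $\{(p,q)\in Z^2\mid p*q\in A\}$ is irreflexive, and is contained in the closed locally countable relation $\{(p,q)\mid p*q\in F\}$. The projections of a Borel independent set are Borel by the Lusin--Novikov theorem, and their product misses $A$. So a countable Borel coloring would make $\neg A$ potentially open. Reminder \ref{tests}.(c) therefore gives $B\leq_PA$ such that $\G\subseteq B\subseteq\neg\Delta$ and $\overline B$ is locally countable.

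By the Feldman--Moore theorem [FM], $\overline B$ is covered by the graphs of the elements of a countable group $H$ of Borel automorphisms of $2^\omega$. We first make these maps partial homeomorphisms.

For each $h\in H$, take a maximal disjoint family of non-meager Borel sets with meager image under $h$. These families are countable. Let $C^0$ be a dense $G_\delta$ set missing all the images. By maximality, $h^{-1}(N)$ is meager for each meager Borel $N\subseteq C^0$. Choose a dense $G_\delta$ set $C^1\subseteq C^0$ on which, for every $h$, the map $h$ and the characteristic functions of $h^{-1}(C^0)$ and of $\{x\mid(x,hx)\in B\}$ are continuous. Then choose dense $G_\delta$ sets $C^{n+1}\subseteq C^n$ missing all the sets $h^{-1}(C^0\setminus C^n)$, and put $C:=\bigcap_nC^n$. The set $C_h:=C\cap h^{-1}(C)$ equals $C\cap h^{-1}(C^0)$, so it is clopen in $C$. Moreover, $h$ is a homeomorphism from $C_h$ onto $C_{h^{-1}}$.

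We now work in $C$, and prove the following.\medskip

$(*)$ {\it For each nonempty open $U$, there are $h\in H$ and a nonempty clopen $V\subseteq C_h$ such that $V$ and $hV$ are disjoint subsets of $U$, and $B\cap(V\times hV)=\Gr(h|V)$.}\medskip

The set $B\cap U^2$ is nonempty, since $\G$ meets the square of every non-meager Borel set. Its closure in $U^2$ is covered by the closed sets $\Gr(h|C_h)$. By Baire's theorem, some open rectangle $R\subseteq U^2$ satisfies $\emptyset\neq B\cap R\subseteq\Gr(h)$ for some $h$. Take $(x,hx)\in B\cap R$, and let $V$ be a small clopen neighborhood of $x$. This proves $(*)$.

We construct $h_s\in H$ and nonempty clopen sets $U_n$ such that the sets $h_sU_{|s|}$ form a Cantor scheme in $C$. Start with $U_0:=C$ and $h_\emptyset:=\mathrm{Id}$. At stage $n$, apply $(*)$ to $h_{s_n}U_n$, and put
$$U_{n+1}:=h_{s_n}^{-1}V,\qquad h_{s0}:=h_s,\qquad h_{s1}:=h_sh_{s_n}^{-1}hh_{s_n}\qquad(s\in2^n).$$
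Shrinking $V$ makes the new diameters less than $2^{-n}$, for a complete metric on $C$. Let $\pi$ be the resulting embedding. For the $h$ chosen at stage $n$, we have $h_{s_n1w}=hh_{s_n0w}$ for all $w$, so $\pi(s_n1z)=h\pi(s_n0z)$. By $(*)$ and the injectivity of $\pi$, we get $(\pi\times\pi)^{-1}(B)\cap W=\G$. Corollary \ref{mask} finishes the proof.\fin

\section{The number of tests.}

\begin{thm}\label{main} Let $\Lambda\not\subseteq\Gamma$ be Wadge classes, and let $\preceq$ be an admissible quasi-order.\smallskip

\noindent (a) Assume that $\Gamma\subseteq\clop$, or that $\Gamma=\op$ and $\Lambda\subseteq D_2$, or that $\Gamma=\cl$ and $\Lambda\subseteq\check D_2$. Then $\pot(\Lambda)\setminus\pot(\Gamma)$ has a $\preceq$-basis with at most four elements.\smallskip

\noindent (b) In all the other cases there is $A\subseteq2^\omega\times2^\omega$ in $\Lambda\setminus\pot(\Gamma)$ with the following property. For each non-$\pot(\Gamma)$ set $B\leq_PA$, there are compact rectangles $R_\alpha$, for $\alpha\in2^\omega$, such that
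$$\begin{array}{l}
(i)~~\mbox{no }B|R_\alpha\mbox{ is }\pot(\Gamma),\cr
(ii)~\mbox{if }\alpha\neq\beta\mbox{, any set }\leq_P\mbox{-below both }B|R_\alpha\mbox{ and }B|R_\beta\mbox{ is }\pot(\Gamma).
\end{array}$$
Consequently, every $\preceq$-basis of $\pot(\Lambda)\setminus\pot(\Gamma)$ has size at least $2^{\aleph_0}$, and none is an antichain.\end{thm}

The proof will be completed at the end of Section 5. It uses the following notion.

\begin{defi} Let $A\subseteq X\times Y$. A continuous map $\nu:X\times Y\to\omega+1$ is a $\Gamma$-\emph{gauge} for $A$ if the following holds. Whenever $f,f'\in C_0$ reduce the same set $B$ to $A$, and $\nu\circ f$ and $\nu\circ f'$ have only finitely many values in common, $B$ is $\pot(\Gamma)$.\end{defi}

We show in this section that a gauge yields (i) and (ii). We need a variant of the trees of [L3]. Define $T=\bigcup_nT_n$ by $T_0:=\{(\emptyset,\emptyset)\}$ and
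$$T_{n+1}:=\{(si,ti)\mid(s,t)\in T_n,\ i<2\}\cup\{(a_n0,b_n1)\},$$
where $(a_n,b_n)\in T_n$. We also choose $c_n\in\omega$. By bookkeeping, we arrange that for all $(s,t)\in T$ and $c\in\omega$, infinitely many triples $(a_n,b_n,c_n)$ have the form $(s0^j,t0^j,c)$.

The bipartite graph of $T_{n+1}$ consists of two copies of that of $T_n$, joined by one edge. So these graphs are acyclic. Hence so is the bipartite graph of the body $F$ of $T$. For two binary sequences of the same length, finite or not, put $\theta(x,y):=\{c_n\mid x(n)\neq y(n)\}$. For non-self-dual $\Lambda$, the subset $\theta^{-1}(\Phi_\Lambda)$ of $2^\omega\times2^\omega$ is in $\Lambda$. Put
$$S_\Lambda:=F\cap\theta^{-1}(\Phi_\Lambda).$$

\begin{lem}\label{frame} No $\pot(\check\Lambda)$ set separates $S_\Lambda$ from $F\setminus S_\Lambda$.\end{lem}

\pf Otherwise there is a dense $G_\delta$ set $C=\bigcap_nO_n$, with $O_n$ open, such that $S_\Lambda\cap C^2$ is in $\check\Lambda$ relative to $F\cap C^2$. Choose open sets $U_c\subseteq\omega^\omega$ such that $E:=\{z\mid\{c\mid z\in U_c\}\in\Phi_\Lambda\}$ is not in $\check\Lambda$.

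A node of $T$ can be extended so as to add any one prescribed integer to its image under $\theta$. It can also be extended by any word common to both coordinates, which does not change this image. So we can choose nodes $(t_\sigma,t'_\sigma)\in T$, strictly increasing with $\sigma\in\omega^{<\omega}$, such that
$$N_{t_\sigma}\cup N_{t'_\sigma}\subseteq O_{|\sigma|},\qquad\theta(t_\sigma,t'_\sigma)=\{c<|\sigma|\mid N_\sigma\subseteq U_c\}.$$
They define a continuous map from $\omega^\omega$ into $F\cap C^2$ that reduces $E$ to $S_\Lambda$, a contradiction.\fin

\begin{lem}\label{thin} Let $\Gamma$ be non-self-dual, let $B\subseteq X\times Y$ be non-$\pot(\Gamma)$, and let $\nu:X\times Y\to\omega+1$ be continuous. There are compact rectangles $R_\alpha$, for $\alpha\in2^\omega$, such that no $B|R_\alpha$ is $\pot(\Gamma)$ and $\nu[R_\alpha]\cap\nu[R_\beta]$ is finite for $\alpha\neq\beta$.\end{lem}

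\pf Put $S:=S_{\check\Gamma}$. Reminder \ref{tests}.(b) gives continuous $u,v$ with $S=F\cap(u\times v)^{-1}(B)$. Put $\mu:=\nu\circ(u\times v)$.

Let $m=(m_i)_{i<n}$ be a strictly increasing sequence of integers, with $n\leq\omega$. For $s\in2^n$, let $m\cdot s\in2^\omega$ have the digit $s(i)$ in position $m_i$, and $0$ elsewhere. Call $m$ \emph{good} if, for each $i<n$,
$$a_{m_i}0^\omega=(m|i)\cdot a_i,\qquad b_{m_i}0^\omega=(m|i)\cdot b_i,\qquad c_{m_i}=c_i.$$
By induction on $n<\omega$, if $m$ is good and $(s,t)\in T_n$, then $(m\cdot s,m\cdot t)\in F$. Hence a finite good $m$ has good extensions $m^\frown l$ with $l$ arbitrarily large. If $m$ is infinite and good, the map $(x,y)\mapsto(m\cdot x,m\cdot y)$ sends $F$ into $F$ and preserves $\theta$. So it sends $S$ into $S$, and $F\setminus S$ into $F\setminus S$.

Let $V(m)$ be the set of finite values among the $\mu(m\cdot s,m\cdot t)$, for $s,t\in2^n$. The continuity of $\mu$ has two consequences. If $m$ is infinite, then $V(m)=\bigcup_nV(m|n)$. If $m$ is finite, then $V(m)$ is finite, and $V(m^\frown l)\setminus V(m)$ lies above any given integer when $l$ is large enough.

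We can therefore choose good sequences $m^\sigma$ of length $|\sigma|$, for $\sigma\in2^{<\omega}$, one at a time, so that $m^{\sigma i}$ extends $m^\sigma$ and the sets $V(m^{\sigma i})\setminus V(m^\sigma)$ are pairwise disjoint. Put
$$m^\alpha:=\bigcup_nm^{\alpha|n},\qquad K_\alpha:=\{m^\alpha\cdot x\mid x\in2^\omega\},\qquad R_\alpha:=u[K_\alpha]\times v[K_\alpha].$$
The sets $\nu[R_\alpha]\cap\omega=V(m^\alpha)$ have finite pairwise intersections. By Lemma \ref{frame}, $B|R_\alpha$ is not $\pot(\Gamma)$.\fin

\begin{prop}\label{split} Let $\Gamma$ be non-self-dual, and let $A$ have a $\Gamma$-gauge. Then each non-$\pot(\Gamma)$ set $B\leq_PA$ has compact rectangles satisfying (i) and (ii) of Theorem \ref{main}.\end{prop}

\pf Let $\nu$ be the gauge, and let $f\in C_0$ reduce $B$ to $A$. Refine so that $f$ is continuous, and apply Lemma \ref{thin} to $\nu\circ f$. The old and new topologies agree on the compact sets $R_\alpha$. Suppose that $e,e'\in C_0$ reduce a set to $B|R_\alpha$ and to $B|R_\beta$, with $\alpha\neq\beta$. Then $f\circ e$ and $f\circ e'$ reduce it to $A$, and the definition of a gauge applies.\fin

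\section{Construction of the gauges.}

We begin with differences of two open sets. By Theorem \ref{onetest}, the closure of our example cannot be locally countable. We use maps that forget coordinates. This idea comes from the counterexample to injectivity in [L2, Section 3], where $g_k\circ g_n=g_k$ for $k<n$; variants of it give infinitely many incompatible digraphs in [LZ]. Here the effect of $g_n$ will be forgotten after a delay, from which one can read off the first map applied after $g_n$.

Let $X:=2^{\omega\times\omega}$ and $Y:=X\times2^\omega$. For $k\geq1$, define $g_k:X\to X$ by
$$g_k(x)(l,j):=\left\{\begin{array}{ll}
x(l,j)&\mbox{if }l<k,\cr
1-x(k,0)&\mbox{if }(l,j)=(k,0),\cr
x(l,0)&\mbox{if }l>k\mbox{ and }j=k,\cr
x(l,j+1)&\mbox{if }l>k\mbox{ and }1\leq j<k.
\end{array}\right.$$
The remaining coordinates of $g_k(x)$ are filled, through a fixed bijection, with the digits $x(k,j)$ for $j\geq1$. The digits $x(l,j)$ with $l>k$ and either $j=1$ or $j>k$ have not been used. We list them, in a fixed order, as $\rho_k(x)\in2^\omega$. Then $h_k:=(g_k,\rho_k)$ is a homeomorphism from $X$ onto $Y$. Note that $g_k$ has no fixed point.

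\begin{lem}\label{delay} Let $1\leq k_1<\dots<k_i<n$ and $x\in X$. Then $g_{k_i}\circ\dots\circ g_{k_1}$ takes the same value at $x$ and at $g_n(x)$ if and only if $i>k_1$.\end{lem}

\pf If two points differ exactly on a set $E\subseteq\{(l,j)\mid l>k\}$, their images under $g_k$ differ exactly on
$$\{(l,k)\mid(l,0)\in E\}\cup\{(l,j-1)\mid(l,j)\in E,\ 2\leq j\leq k\}.$$
The points $x$ and $g_n(x)$ differ at $(n,0)$, and only at coordinates with $l\geq n$. By induction, for $1\leq i\leq k_1$, the images after $i$ steps differ at $(n,k_1-i+1)$, and only at coordinates with $l\geq n$ and $1\leq j\leq k_1-i+1$. The step after the $k_1$-th erases all the differences.\fin

Put $A_2:=\bigcup_{k\geq1}\Gr(h_k)\subseteq X\times Y$. Let $\nu_2(x,(y,z))$ be the least $l$ with $x(l,0)\neq y(l,0)$, or $\omega$ if there is none. The map $\nu_2$ is continuous, and $A_2\cap\{\nu_2=k\}=\Gr(h_k)$ for $k\geq1$.

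Say that a set is \emph{generically outside} $\Gamma$ if its restriction to a product of two dense $G_\delta$ sets is never in $\Gamma$. By Reminder \ref{basic}.(c), such a set is not $\pot(\Gamma)$.

\begin{prop}\label{two} The set $A_2$ is locally countable, is in $D_2$, and is generically outside $\check D_2$. The map $\nu_2$ is a $\cl$-gauge for it.\end{prop}

\pf Local countability is clear. Let $L:=\{(x,(x,z))\mid x\in X,\ z\in2^\omega\}$, a closed set disjoint from $A_2$. As $g_k$ tends uniformly to the identity, $\overline{A_2}\subseteq A_2\cup L$. Equality holds, since $h_k^{-1}(g_k(x),z)$ tends to $x$ for all $x$ and $z$. In particular, $A_2\in D_2$.

Let $C\subseteq X$ and $C'\subseteq Y$ be dense $G_\delta$ sets. Their product meets $L$, and has a dense trace on each $\Gr(h_k)$. So $A_2|(C\times C')$ is not closed. Having empty interior, it is not the union of an open set and a closed set. That is, it is not in $\check D_2$.

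Now let $f,f'\in C_0$ reduce a non-$\pot(\cl)$ set $B$ to $A_2$. We must find arbitrarily large integers that are values of both $\nu_2\circ f$ and $\nu_2\circ f'$. By Reminder \ref{tests}.(a), we may assume that $\G\subseteq B\subseteq\neg\Delta$.\medskip

\noindent{\bf First step.} We localize near the diagonal.\medskip

Apply Corollary \ref{normal} to $f$ and $f'$. For some rectangle $P\times Q$ of the partition, $P\cap Q$ is comeager in some $N_s$. Choose a dense $G_\delta$ subset $C$ of $N_s$, contained in $P\cap Q$, on which both new topologies agree with the usual one. We can take $C$ invariant under finite changes of the digits following $s$.

The set $\G\cap C^2$ accumulates at every point of $\Delta\cap C^2$. The closed sets in \ref{normal}.(iii) miss $\Delta$. So $\Delta\cap C^2$ is covered by the closures of the four sets $\G\cap C^2\cap O^{\pm}_f\cap O^{\pm}_{f'}$. By Baire's theorem, after lengthening $s$, we may assume that one of these closures contains $\Delta\cap C^2$. Let $O$ be the corresponding open subset $C^2\cap O^{\pm}_f\cap O^{\pm}_{f'}$ of $C^2$, and let $G:=\G\cap O$.

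What follows is unaffected if we exchange the two coordinates in the domain, replacing $B$, $O$ and $G$ by their inverses. So we may assume that $f(x,y)=(u(x),v(y))$ on $O$. For $f'$, one of the formulas
$$(+)\quad f'(x,y)=(u'(x),v'(y)),\qquad\qquad(-)\quad f'(x,y)=(u'(y),v'(x))$$
holds throughout $O$. Here $u,u':C\to X$ and $v,v':C\to Y$ are continuous. By continuity, these formulas also hold on $\Delta\cap C^2$, which is sent into $\overline{A_2}\setminus A_2=L$. So $u$ is the first component of $v$, and $u'$ is the first component of $v'$.

Call $k:=\nu_2(f(p,q))$ and $k':=\nu_2(f'(p,q))$ the \emph{labels} of a pair $(p,q)\in C^2$. Finite labels are locally constant, and both labels tend to $\omega$ as the pair tends to a point of the diagonal. If $(p,q)\in G$, its labels are finite and
$$v(q)=h_k(u(p)),\qquad u(q)=g_k(u(p)).\eqno(1)$$
The same holds for $u',v',k'$ in case $(+)$. In case $(-)$ we have instead
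$$v'(p)=h_{k'}(u'(q)),\qquad u'(p)=g_{k'}(u'(q)).\eqno(2)$$

\noindent{\bf Second step.} We build two parallel paths.\medskip

A \emph{path} is a finite sequence $(p_i)$ with all $(p_{i-1},p_i)$ in $G$. If $q\in C$ is close enough to a vertex $p_j$, the translate $(p_i+p_j+q)_i$, with addition modulo $2$, is a path with the same labels. This follows from the invariance of $C$, the form of $\G$ and the openness of $O$. Since $G$ accumulates at each point of $\Delta\cap C^2$, any path can be slightly translated and then prolonged by an edge whose two labels are as large as we wish.

Start with an edge whose labels $k_1,k'_1$ are arbitrarily large, and put $r:=\max(k_1,k'_1)+1$. We obtain a path $(p_i)_{i\leq r+1}$ such that the labels $k_i$ and $k'_i$ of $(p_{i-1},p_i)$ increase strictly with $i$. Choose $(q_0,q^*_0)\in G$ close to $(p_0,p_0)$, with labels $n>k_{r+1}$ and $n'>k'_{r+1}$. Let $(q_i)$ and $(q^*_i)$ be the translates of the path that start at $q_0$ and $q^*_0$. If the choice is close enough, both are paths with the same labels as $(p_i)$. Moreover, each pair $(q^*_i,q_{i+1})$, being close to $(p_i,p_{i+1})$, is in $O$ and has labels $k_{i+1},k'_{i+1}$.\medskip

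\noindent{\bf Third step.} We read $k_1$ from $B$.\medskip

For $1\leq i\leq r$, (1), the injectivity of $h_{k_{i+1}}$ and Lemma \ref{delay} give
$$(q^*_i,q_{i+1})\in B\ \Leftrightarrow\ v(q_{i+1})=h_{k_{i+1}}(u(q^*_i))\ \Leftrightarrow\ u(q_i)=u(q^*_i)\ \Leftrightarrow\ i>k_1.$$
In particular, $(q^*_r,q_{r+1})\in B$. In case $(-)$, this gives
$$v'(q^*_r)=h_{k'_{r+1}}(u'(q_{r+1}))=v'(q_r),$$
and so $u'(q^*_r)=u'(q_r)$. Going back along the two paths with (2), we get $u'(q^*_0)=u'(q_0)$. But $u'(q_0)=g_{n'}(u'(q^*_0))$, and $g_{n'}$ has no fixed point.

So we are in case $(+)$, and the computation above also applies to $f'$. Hence $i>k_1$ is equivalent to $i>k'_1$ for $1\leq i\leq r$. Thus $k_1=k'_1$ is a common value.\fin

We pass to the other finite levels.

\begin{prop}\label{finite} For each $n\geq2$, there is $A_n\subseteq2^\omega\times2^\omega$ in $D_n$ which is generically outside $\check D_n$ and has a $\check D_n$-gauge $\nu_n$.\end{prop}

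\pf For $n=2$, use Proposition \ref{two}, identifying $X$ and $Y$ with $2^\omega$. For the induction, put $\tilde E:=\{(s_k0x,s_k1y)\mid k\in\omega,\ (x,y)\in E\}$. This operation preserves open sets and differences, so $A_{n+1}:=W\setminus\tilde A_n$ is in $D_{n+1}$. On $W$, put
$$\nu_{n+1}(s_k0x,s_k1y):=\max(k,\nu_n(x,y)).$$
Outside $W$, let $\nu_{n+1}(x,y)$ be the length of the longest common initial segment of $x$ and $y$. The map $\nu_{n+1}$ is continuous off $\Delta$. It is everywhere at least this length, so it is continuous at the points of $\Delta$ too.

Suppose that, in a product $C\times C'$ of dense $G_\delta$ sets, the complement of $A_{n+1}$ is $U\setminus E$, with $U$ open and $E\in D_n$. Then $U$ contains a point of $\Delta$, and hence the trace of some $N_{s_k0}\times N_{s_k1}$. On this trace $\tilde A_n$ agrees with $\neg E$. This contradicts the fact that $A_n$ is generically outside $\check D_n$.

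Finally, let $f,f'\in C_0$ reduce $B$ to $A_{n+1}$, and assume that $\nu_{n+1}\circ f$ and $\nu_{n+1}\circ f'$ have finitely many common values. Refine so that $f$ and $f'$ are continuous. The open set $f^{-1}(W)\cap f'^{-1}(W)$ contains $B$. Partition it into clopen rectangles $R$, on each of which each of the two maps takes its values in a single rectangle of $W$. Deleting the prefixes gives two reductions in $C_0$ of $(\neg B)|R$ to $A_n$, and their compositions with $\nu_n$ have finitely many common values. So $B|R$ is $\pot(D_n)$. After refining again, $B$ is a union of $D_n$ sets lying in disjoint open sets. It is therefore in $D_n$, which is contained in $\check D_{n+1}$.\fin

For the remaining classes we need a closure property due to Andretta, Hjorth and Neeman [AHN, Lemma 3.6]. We include a proof for Borel classes.

\begin{lem}\label{closure} A Wadge class containing every $D_n$ is closed under intersection with closed sets and under union with open sets.\end{lem}

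\pf By duality it is enough to treat intersections, and we may work in $\omega^\omega$. Let $\Lambda$ be a minimal counterexample. A strictly smaller class either contains every $D_n$ or is contained in some $\check D_n$. In both cases, the intersections of its members with closed sets are in $\Lambda$. By Reminder \ref{wadge}.(b), $\Lambda$ is not self-dual.

Take $E\in\Lambda$ and a closed set $C$ with $E\cap C\notin\Lambda$. Let $J$ be the tree of those $t$ such that $N_t$ meets $C$ and $E$ is not in $\check\Lambda$ on $N_t$. If $t\notin J$, then $E\cap C$ is in $\Lambda$ on $N_t$, by the previous paragraph. In particular, $J\neq\emptyset$. If $t\notin J$ has its predecessor $t^-$ in $J$, Reminder \ref{wadge}.(a) gives a continuous map from $N_t$ into $N_{t^-}$ reducing $E\cap C$ to $E$. Together with the identity on $[J]\subseteq C$, these maps form a continuous reduction of $E\cap C$ to $E$. This is a contradiction.\fin

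\begin{prop}\label{infinite} Let $\Lambda$ be non-self-dual and contain every $D_n$. There is $A\subseteq2^\omega\times2^\omega$ in $\Lambda\setminus\pot(\check\Lambda)$ with a $\check\Lambda$-gauge.\end{prop}

\pf We use $T$, $F$ and $S:=S_\Lambda$ from Section 4. Let $\nu(x,y)$ be the least $n$ with $(x|n,y|n)\notin T$, or $\omega$ if $(x,y)\in F$. This map is continuous. Let $d(x,y)\leq\infty$ be the distance, in the bipartite graph of $F$, from the left vertex $x$ to the right vertex $y$. Put
$$K:=\{p\notin F\mid d(p)<2\nu(p)\},\qquad A:=S\cup K.$$
Each set $\{d<2m\}$ is compact, and $\nu$ is locally constant off $F$. So $F\cup K$ is closed. By Lemma \ref{closure}, $A=(\theta^{-1}(\Phi_\Lambda)\cup\neg F)\cap(F\cup K)$ is in $\Lambda$. By Lemma \ref{frame}, it is not $\pot(\check\Lambda)$.

Let $f,f'\in C_0$ reduce $B$ to $A$, and assume that $\nu\circ f$ and $\nu\circ f'$ have finitely many common values. We show that, after refining, $B$ is a finite Boolean combination of open sets. Such a set is in $\check\Lambda$.

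Apply Corollary \ref{normal} to $f$ and $f'$. We get an open set $U$ such that $B\setminus U$ is closed, and a partition of $U$ into clopen rectangles $R$. On each of them, each of the two maps is a product of continuous maps, up to exchanging the variables. Let $H$ be the closed set $f^{-1}(F)\cap f'^{-1}(F)$. Since $K$ is closed in $\neg F$, the set $B\setminus H$ is closed in $\neg H$. So it is enough to prove that each $(B\cap H)|R$ is $\pot(\cl)$.

Otherwise, Reminder \ref{tests}.(a) gives a continuous map $u\times v$ into $R$ that sends $\G$ into $B\cap H$ and $\Delta$ into its complement. As $H$ is closed, $\Delta$ is sent into $H\setminus B$. Thus $e:=f\circ(u\times v)$ and $e':=f'\circ(u\times v)$ send $\G$ into $S$, and $\Delta$ into $F\setminus S$.

Suppose that $(p_{i-1},p_i)\in\G$ for $1\leq i\leq k$. Then
$$e(p_0,p_1),\ e(p_1,p_1),\ e(p_1,p_2),\ \dots,\ e(p_{k-1},p_{k-1}),\ e(p_{k-1},p_k)$$
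are the successive edges of a walk in the bipartite graph of $F$, joining the two coordinates of $e(p_0,p_k)$. They lie alternately in $S$ and outside $S$, so the walk never backtracks. By acyclicity, $d(e(p_0,p_k))=2k-1$. The same holds for $e'$.

For comeager many $p_0$, each finite modification of $p_0$ extends infinitely many of the $s_n0$. From such a point we can continue a path indefinitely, with steps as small as we wish. Choose $p_1$ and $p_2$, and put $m:=\nu(e(p_0,p_2))$ and $m':=\nu(e'(p_0,p_2))$. These are finite, because the corresponding distances equal $3$. If $p_2$ is close enough to $p_0$, they are at least $2$ and exceed all the finite common values of $\nu\circ f$ and $\nu\circ f'$. In particular, $m\neq m'$.

Choose the later $p_k$ so close to $p_2$ that $\nu(e(p_0,p_k))=m$ and $\nu(e'(p_0,p_k))=m'$. Then, for $k\geq2$,
$$k\leq m\ \Leftrightarrow\ e(p_0,p_k)\in A\ \Leftrightarrow\ e'(p_0,p_k)\in A\ \Leftrightarrow\ k\leq m'.$$
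So $m=m'$, a contradiction.\fin

\noindent{\bf Proof of Theorem \ref{main}.} (a) If $\Gamma$ is $\{\emptyset\}$ or its dual, one subset of a one-point product is a basis. If $\Gamma=\clop$, take those of the four relations of Theorem \ref{four} that are $\pot(\Lambda)$. They form a basis, by Reminder \ref{basic}.(d). If $\Gamma=\op$ and $\Lambda\subseteq D_2$, the closed relations $=$ and $\leq$ form a $\sqsubseteq$-basis, by [L1, Theorem 4.13]. The last case follows by taking complements.\medskip

\noindent (b) Note that a $\Gamma$-gauge for $A$ is a $\check\Gamma$-gauge for $\neg A$. If $\Gamma=\cl$, then $\Lambda\not\subseteq\check D_2$, so $D_2\subseteq\Lambda$. Propositions \ref{two} and \ref{split} show that $A_2$ is as required. The case $\Gamma=\op$ is dual.

In the other cases, $\Gamma$ contains both $\op$ and $\cl$, by Reminder \ref{wadge}.(a). Let $\Lambda'\subseteq\Lambda$ be minimal among the Wadge classes not contained in $\Gamma$. By Reminder \ref{wadge}.(b), $\Lambda'$ is not self-dual. So it is $D_n$ or $\check D_n$ with $n\geq2$, or it contains every $D_n$. Proposition \ref{finite} or \ref{infinite} gives $A\in\Lambda'\setminus\pot(\check\Lambda')$ with a $\check\Lambda'$-gauge.

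We have $\Gamma\subseteq\check\Lambda'$, and minimality gives $\Lambda'\cap\check\Lambda'\subseteq\Gamma$. Any set $\leq_P$-below $A$ is $\pot(\Lambda')$. Taking a common refinement, we see that such a set is $\pot(\Gamma)$ if and only if it is $\pot(\check\Lambda')$. So Proposition \ref{split}, applied to $\check\Lambda'$, gives (i) and (ii).

Let $\cal B$ be a $\preceq$-basis. It has an element below each $A|R_\alpha$, and these elements are distinct by (ii). So $|{\cal B}|\geq2^{\aleph_0}$. Now take $B\in\cal B$ below $A$, two of its rectangles $R_\alpha$ and $R_\beta$, and $B_0,B_1\in\cal B$ below $B|R_\alpha$ and $B|R_\beta$ respectively. These restrictions are $\sqsubseteq$-below $B$, so $B_0,B_1\preceq B$. If $\cal B$ were an antichain, we would have $B_0=B=B_1$, contradicting (ii).\fin

We end with two consequences. The first strengthens [L1, Theorem 3.7]. The second shows that, in Theorem \ref{onetest}, it is not enough to assume that $A$ itself is locally countable.

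\begin{cor} (a) Let $\Lambda$ be a non-self-dual Wadge class containing $\op$ and $\cl$. There are continuum many pairwise $\leq_P$-incomparable sets whose potential Wadge class is exactly $\Lambda$.

\noindent (b) Every $\leq_P$-basis for the locally countable non-$\pot(\cl)$ sets in $D_2$ has size at least continuum.\end{cor}

\pf For (a), apply Theorem \ref{main}.(b) with $\Gamma:=\check\Lambda$, and take the sets $A|R_\alpha$. For (b), take the sets $A_2|R_\alpha$ given by Propositions \ref{two} and \ref{split}.\fin

\section{References.}

\noindent [AHN]\ \ A. Andretta, G. Hjorth and I. Neeman, {\it Effective cardinals of boldface pointclasses,} J. Math. Log. 7 (2007), 35--82

\noindent [CMM]\ \ R. Carroy, A. Medini and S. M\"uller, {\it Constructing Wadge classes,} Bull. Symb. Log. 28 (2022), 207--257

\noindent [F]\ \ Q. Feng, {\it Homogeneity for open partitions of pairs of reals,} Trans. Amer. Math. Soc. 339 (1993), 659--684

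\noindent [FM]\ \ J. Feldman and C. C. Moore, {\it Ergodic equivalence relations, cohomology, and von Neumann algebras I,} Trans. Amer. Math. Soc. 234 (1977), 289--324

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory,} Springer-Verlag, 1995

\noindent [KST]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers,} Adv. Math. 141 (1999), 1--44

\noindent [L1]\ \ D. Lecomte, {\it Classes de Wadge potentielles et th\'eor\`emes d'uniformisation partielle,} Fund. Math. 143 (1993), 231--258

\noindent [L2]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane,} Topology Appl. 154 (2007), 241--262

\noindent [L3]\ \ D. Lecomte, {\it Potential Wadge classes,} Mem. Amer. Math. Soc. 221 (2013); numbering as in arXiv:1002.1455

\noindent [L4]\ \ D. Lecomte, {\it Acyclicity and reduction,} arXiv:1607.04010

\noindent [LM]\ \ D. Lecomte and B. D. Miller, {\it Basis theorems for non-potentially closed sets and graphs of uncountable Borel chromatic number,} J. Math. Log. 8 (2008), 121--162

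\noindent [LZ]\ \ D. Lecomte and M. Zelen\'y, {\it Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism,} arXiv:1811.04738

\noindent [Lo]\ \ A. Louveau, {\it Some results in the Wadge hierarchy of Borel sets,} Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer-Verlag (1983), 28--55

\noindent [W]\ \ W. W. Wadge, {\it Reducibility and determinateness on the Baire space,} Ph.D. thesis, Berkeley

\end{document}
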